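\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Qro}{\mathbb{Q}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cone}{cone}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}

\title{Importance Sampling for Wrong Exit Probabilities:\\ An Exact Efficiency Criterion and Dimension-Free Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the simulation of the probability that a light-tailed random walk in $\bR^d$ enters one of many rare convex regions before a target region. Song and Fellouris gave a sufficient condition for a mixture of exponential tilts to be asymptotically efficient. Under their assumptions we prove a necessary and sufficient condition, which can be met with exponentially fewer components than theirs. We then show that a mixture of bridges is asymptotically efficient with no further condition. When the target is convex, its relative variance has a nonasymptotic polylogarithmic bound that does not involve the number of regions. In the multidimensional Siegmund problem with normal increments, its relative error at large thresholds is bounded by a constant that depends on neither the dimension nor the correlations. For this problem and for the gap rule, the sampler runs in polynomial time if the coordinates are independent, or are normal with off-diagonal covariance blocks of bounded rank $q$. The degree of the polynomial is $O(q+1)$, and this order is optimal under the randomized exponential time hypothesis.
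\end{abstract}

\tableofcontents

\section{Introduction}
\citet{Sieg} showed that one exponential change of measure estimates the error probability of a sequential probability ratio test with bounded relative error. When $d$ hypotheses are tested at once, the error event splits into as many as $2^d-1$ pieces, each with its own optimal change of measure. \citet{SF} found a condition under which a mixture of a few exponential tilts is asymptotically efficient. They also gave a problem in which no small mixture is efficient, and asked for feasible proposals in such cases. In this paper we determine exactly which mixtures of tilts are efficient, and we analyze a proposal that needs no such condition.

\subsection{Problem description}
Let $X_1,X_2,\ldots$ be i.i.d.\ vectors in $\bR^d$ with mean $\mu$, and put $S_0=0$ and $S_n=X_1+\dots+X_n$. Write $\Lambda(\theta)=\log\Exp e^{\theta\cdot X_1}$, and let $\Lambda^*$ be its convex conjugate. Let $W^1,\ldots,W^J$ be open convex sets with union $W^*$, and let $W^0$ be open. Throughout we assume the three conditions of \citet{SF}:
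\begin{enumerate}[label=(C\arabic*)]
\item for some $\delta>0$, the set $\cone(B(\mu,\delta))$ does not meet $W^*$;
\item $\dom\Lambda$ is open, and each of $W^1,\ldots,W^J$ meets the interior of $\cone(\dom\Lambda^*)$;
\item the sets $\cone(W^j)$, $0\le j\le J$, are pairwise disjoint, and for some $\delta>0$ none of $W^0,\ldots,W^J$ meets $B(0,\delta)$.
\end{enumerate}
For $b>0$, let $T_b$ be the first time the walk lies in $bW^0\cup bW^*$, and set
\[
E_b^j=\{T_b<\infty,\ S_{T_b}\in bW^j\},\qquad E_b=\bigcup_{j\in[J]}E_b^j,\qquad p_b=\Pro(E_b).
\]
We call $p_b$ the \emph{wrong exit probability}. An unbiased estimator of $p_b$, or the proposal that generates it, is \emph{asymptotically efficient} (A.E.) if the logarithm of its second moment is asymptotic to $2\log p_b$ as $b\to\infty$.

We follow \citet{SF} in considering three applications from sequential multiple testing. In each, the wrong regions are $W^A$, $A\in\mathcal S$, for a family $\mathcal S$ of subsets of $[d]$. Let $\sigma^A_k=1$ for $k\in A$ and $\sigma^A_k=-1$ otherwise.
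\begin{itemize}
\item \emph{Siegmund problem.} All $\mu_k$ are negative, $\ell,u>0$, and
\[
W^A=\{x:\ x_k>u \text{ for } k\in A,\ \ x_k<-\ell\text{ for }k\notin A\}.
\]
Here $W^0=W^\emptyset$ and $\mathcal S=\{A:|A|\in\mathcal M\}$ for a nonempty $\mathcal M\subset[d]$. The standard problem is $\mathcal M=[d]$, and the negative example of \citet[Section 4.5]{SF} is $\mathcal M=\{d/2\}$.
\item \emph{Gap rule.} For some $1\le m<d$ we have $\mu_k>0$ for $k\le m$ and $\mu_k<0$ for $k>m$. The regions are $W^A=\{x:x_k-x_{k'}>1\text{ for }k\in A,\,k'\notin A\}$. Here $W^0=W^{[m]}$, and $\mathcal S$ consists of the other sets of size $m$.
\item \emph{Sum-intersection rule.} All $\mu_k$ are negative and $L\in[d]$. The region $W^A$ consists of the $x$ with $\sigma_k^Ax_k>0$ for all $k$ whose $L$ smallest moduli $|x_k|$ sum to more than $1$. Here $\mathcal S=\{A:|A|\ge L\}$ and $W^0=\bigcup_{|A|<L}W^A$.
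\end{itemize}

\subsection{Literature review}
Mixtures of exponential tilts were studied by \citet{SB}, and \citet{GW} showed that neglecting unlikely regions can destroy efficiency. For a single tilt, conditions for efficiency under a general large deviations principle were given by \citet{Sad} and \citet{DM}. The second-moment exponent of a single tilt in hitting problems was found by \citet{Col}. Continuous mixtures are treated by \citet{CL}. All these results are asymptotic with $d$ fixed. The closest work to ours is \citet{SF}, whose Theorem 3.4 is recalled in Section \ref{sec:tilt}.

The proposal of Section \ref{sec:bridge} is a version of the sampler for unions of events of \citet{KL}; see \citet{OMC} for its history and its basic variance bound. Its use with one event per time step is the target bridge sampler of \citet{BL}, who treat the maximum of a scalar Gaussian process. We add a defensive component, as in \citet{Hes}. What is new here is the analysis with a competing region $W^0$ and exponentially many wrong regions, uniformly in $d$.

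We also borrow the cyclic shift argument \citep{Spi}, and sampling by rounding and dynamic programming \citep{Dyer,GKM}. Off-diagonal blocks of low rank have been used for normal integrals by \citet{HFT}. A problem related to the one in our hardness proof, finding a hyperplane far from all given points, was shown to be NP-hard by \citet{KLL}.

\subsection{Contributions and organization}
\noindent\textbf{(i).} We give a necessary and sufficient condition for a finite mixture of tilts to be A.E.\ (Theorem \ref{thm:iff}). It implies both the sufficient condition and the necessary condition of \citet{SF}. There are problems in which it holds with $2d-1$ components, while their sufficient condition requires exponentially many (Theorem \ref{thm:sep}).

\smallskip
\noindent\textbf{(ii).} We show that a mixture of bridges is A.E.\ under (C1)--(C3) alone (Theorem \ref{thm:bridge}). In the Siegmund problem and the gap rule its relative second moment is $O(\log^2(2d/p_b))$ for every $b>0$. The implied constant depends only on the smallest marginal Chernoff exponent.

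\smallskip
\noindent\textbf{(iii).} In the Siegmund problem with normal increments we prove bounded relative error, with a bound that is uniform over dimensions and correlation matrices (Theorem \ref{thm:bre}). By contrast, in the equicorrelated example of \citet{SF}, every mixture of tilts has relative second moment at least $b^{d/2-1-o(1)}$ (Theorem \ref{thm:poly}).

\smallskip
\noindent\textbf{(iv).} We implement the proposal in polynomial time for independent coordinates and for structured normal models (Theorem \ref{thm:alg}). This includes the problem $\mathcal M=\{d/2\}$, for which small mixtures of tilts provably fail. Under standard complexity hypotheses, the structural assumption cannot be dropped and our dependence on it is optimal (Theorem \ref{thm:hard}).

\smallskip
\noindent\textbf{Organization.} Sections \ref{sec:tilt} and \ref{sec:bridge} treat tilts and bridges for general regions. Section \ref{sec:sieg} specializes to the Siegmund problem, Section \ref{sec:cost} deals with computation, and Section \ref{sec:conc} lists what remains open. The longer proofs are in the appendices.

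\smallskip
\noindent\textbf{Notations.} We write $[d]=\{1,\ldots,d\}$ and $\cone(U)=\{tx:t>0,\,x\in U\}$. The Euclidean norm is $\|\cdot\|$, and $B(x,r)$ is an open Euclidean ball. The coordinate vectors are $e_k$, and $\bar\Phi$ is the standard normal tail function.

\section{Importance Sampling with Mixtures of Exponential Tilts}\label{sec:tilt}

\subsection{Optimal tilts and the known sufficient condition}
For $\theta\in\dom\Lambda$, let $\Pro_\theta$ be the law of the walk whose likelihood ratio with respect to $\Pro$ at time $n$ is $\mathbb L_\theta(n)=\exp(\theta\cdot S_n-n\Lambda(\theta))$. Put
\[
r_j=\inf_{x\in W^j}\ \sup_{\Lambda(\theta)\le0}\theta\cdot x,\qquad r_*=\min_{j\in[J]}r_j .
\]

\begin{theorem}[{\citealp[Lemma 3.2]{Col}; \citealp[Theorem 3.1, Lemma B.1]{SF}}]\label{thm:known}
We have $b^{-1}\log p_b\to-r_*$. For each $j\in[J]$ we have $0<r_j<\infty$, and there is a unique $\beta^j$ with $\Lambda(\beta^j)=0$ and $\beta^j\cdot x\ge r_j$ on $W^j$. For some $t_j>0$, the point $x^j=t_j\nabla\Lambda(\beta^j)$ lies in $\partial W^j$ and satisfies $\beta^j\cdot x^j=r_j$.
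\end{theorem}

For a nonempty finite $\Theta\subset\dom\Lambda$, the proposal $\Pro_\Theta=|\Theta|^{-1}\sum_{\theta\in\Theta}\Pro_\theta$ has the estimator
\[
Z_b(\Theta)=\Big(\frac1{|\Theta|}\sum_{\theta\in\Theta}\mathbb L_\theta(T_b)\Big)^{-1}\one_{E_b}.
\]
Its second moment is $\sum_jM_b^j(\Theta)$, where
$M_b^j(\Theta)=\Exp_\Theta[Z_b(\Theta)^2;E_b^j]=\Exp[Z_b(\Theta);E^j_b]$. Define
\[
v_j(\gamma)=\inf_{x\in\overline{W^j}}\ \sup\{(\alpha+\gamma)\cdot x:\ \Lambda(\alpha)+\Lambda(\gamma)\le0\}.
\]
Theorem 3.4 of \citet{SF} states that $\Pro_\Theta$ is A.E.\ if there is a set $\mathcal C\subset[J]$ such that $\beta^j\in\Theta$ for $j\in\mathcal C$, and $\max_{\gamma\in\Theta}v_j(\gamma)\ge2\min_{i\in\mathcal C}r_i$ for $j\notin\mathcal C$. Since $v_j(\beta^j)\ge2r_j$, this hypothesis implies
\begin{equation}\label{eq:SF}
\max_{\gamma\in\Theta}v_j(\gamma)\ge2r_*\qquad\text{for all }j\in[J].
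\end{equation}
In other words, each region has to be controlled by a single component.

\subsection{A necessary and sufficient condition for asymptotic efficiency}
The exact condition lets several components share a region. For a probability vector $\lambda$ on $\Theta$, put $\bar\theta_\lambda=\sum_\theta\lambda_\theta\theta$ and $\bar\Lambda_\lambda=\sum_\theta\lambda_\theta\Lambda(\theta)$. Define
\begin{align}
V_j(\Theta)&=\sup\Big\{\inf_{x\in W^j}(\alpha+\bar\theta_\lambda)\cdot x:\ (\lambda,\alpha)\text{ with }\Lambda(\alpha)+\bar\Lambda_\lambda\le0\Big\},\label{eq:V}\\
F_\Theta(t,x)&=t\Lambda^*(x/t)+\max_{\theta\in\Theta}\{\theta\cdot x-t\Lambda(\theta)\},\qquad t>0,\notag
\end{align}
where $\sup\emptyset=-\infty$. Note that \eqref{eq:V} is a convex program in $d+|\Theta|$ variables.

\begin{theorem}\label{thm:iff}
Let $\Theta\subset\dom\Lambda$ be finite and nonempty.
\begin{enumerate}[label=(\roman*)]
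\item For each $j$, we have $V_j(\Theta)=\inf\{F_\Theta(t,x):t>0,\ x\in W^j\}$. Moreover, $V_j(\{\gamma\})=v_j(\gamma)$ and $V_j(\{0\})=r_j$.
\item For each $j$ and all $b>0$, we have $M_b^j(\Theta)\le|\Theta|e^{-bV_j(\Theta)}$. If $V_j(\Theta)\ge0$, then
\[
\lim_{b\to\infty}b^{-1}\log M_b^j(\Theta)=-V_j(\Theta).
\]
If $V_j(\Theta)<0$, then $\liminf_{b\to\infty} b^{-1}\log M^j_b(\Theta)>0$.
\item The proposal $\Pro_\Theta$ is A.E.\ if and only if $V_j(\Theta)\ge2r_*$ for all $j\in[J]$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:iff}.\end{proof}

Restricting $\lambda$ to point masses gives \eqref{eq:SF}. The necessary condition of \citet[Theorem 3.5]{SF} also follows, without the additional assumption (C4) made there.

\begin{corollary}
If $\Pro_\Theta$ is A.E.\ and $r_j=r_*$, then $\Pro_{\beta^j}$ is a component of $\Pro_\Theta$.
\end{corollary}
\begin{proof}
Let $D(\theta)=(\beta^j-\theta)\cdot\nabla\Lambda(\beta^j)+\Lambda(\theta)$. This is the Kullback--Leibler divergence between the laws of $X_1$ under $\Pro_{\beta^j}$ and $\Pro_\theta$. Inequality \eqref{eq:weak} of the appendix gives
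\[
2r_j\le V_j(\Theta)\le F_\Theta(t_j,x^j)=2r_j-t_j\min_{\theta\in\Theta}D(\theta).
\]
Hence $D(\theta)=0$ for some $\theta\in\Theta$.
\end{proof}

The gap between \eqref{eq:SF} and the exact condition can be exponentially large.

\begin{theorem}\label{thm:sep}
For every $d>1$ with $d\equiv1\pmod{12}$, there is a problem satisfying (C1)--(C3) that has an A.E.\ mixture with at most $2d-1$ components, while every $\Theta$ satisfying \eqref{eq:SF} has $|\Theta|\ge e^{(d-1)/96}$.
\end{theorem}
\begin{proof}See Appendix \ref{app:sep}.\end{proof}

\subsection{Negative results}
Asymptotic efficiency ignores factors such as $J$ or $b^{d/2}$, which matter when $d$ is large. For example, one may draw $j$ uniformly, simulate under $\Pro_{\beta^j}$, and return $Je^{-\beta^j\cdot S_{T_b}}\one_{E^j_b}$. This estimator is A.E., but it spends a fraction $1/J$ of its runs on each region. The next result shows that mixtures of tilts can suffer a large loss however many components they have.

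\begin{theorem}\label{thm:poly}
Consider the standard Siegmund problem with $d\ge3$ and $\ell\ge u$. Let $X_1$ be normal with means $-1/2$, variances $1$ and common correlation $\rho\in(0,1)$. There is $c_0>0$ such that, for all large $b$ and every probability measure $\nu$ on $\bR^d$, the estimator of the proposal $\int\Pro_\theta\,\nu(d\theta)$ has second moment at least
$c_0\,b^{d/2-1}(\log b)^{-d}\,p_b^2$.
\end{theorem}
\begin{proof}See Appendix \ref{app:poly}.\end{proof}

\section{Importance Sampling with Mixtures of Bridges}\label{sec:bridge}

\subsection{A general proposal}
Although there are many regions, only a few time steps matter. We therefore index the components by time. Let
\[
\pi_n=\Pro(S_n\in bW^*),\qquad \Gamma_b=p_b^{-1}\sum_{n\ge1}\pi_n .
\]
By (C1), $S_n\in bW^*$ implies $\|S_n/n-\mu\|\ge\delta$. Chernoff's bound then gives a constant $c\in(0,1]$ such that
\begin{equation}\label{eq:tail}
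\pi_n\le2d\,e^{-cn}\qquad\text{for all $n$ and $b$.}
\end{equation}
In the three applications, $S_n\in bW^*$ forces some coordinate to have the sign opposite to its mean. There we may and do take
\begin{equation}\label{eq:c}
c=\min\Big\{1,\ \min_{k\in[d]}\Big(-\log\inf_{s\in\bR}\Exp e^{sX_{1,k}}\Big)\Big\}.
\end{equation}
Define the effective horizon $H=\lceil c^{-1}\log(2d/(cp_b))\rceil$. Summing \eqref{eq:tail} gives
\begin{equation}\label{eq:H}
\sum_{n>H}\pi_n\le p_b,\qquad \sum_{n>2H}\pi_n\le p_b^2/2 .
\end{equation}

\begin{definition}
Let $a\ge1$ and $N\ge2H$. Measurable functions $f_1,\ldots,f_N\ge0$ on $\bR^d$ are \emph{$a$-admissible} if $G:=\sum_{n\le N}\Exp f_n(S_n)$ is positive and
\[
\Exp f_n(S_n)\le a\pi_n\quad(n\le N),\qquad \sum_{n\le N}\Pro\big(S_n\in bW^*,\ f_n(S_n)<1\big)\le p_b^2 .
\]
The associated \emph{bridge mixture} $\Qro_b$ and its estimator $Z_b$ are given by
\[
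\frac{d\Qro_b}{d\Pro}=\frac12+\frac1{2G}\sum_{n\le N}f_n(S_n),\qquad Z_b=\one_{E_b}\frac{d\Pro}{d\Qro_b}.
\]
\end{definition}

The basic choice $f_n=\one_{bW^*}$ is $1$-admissible. Other choices are needed only for the rounding in Section \ref{sec:cost}. To sample from $\Qro_b$, simulate under $\Pro$ with probability $1/2$, and otherwise proceed as follows.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=5em]
\item Draw $n\le N$ with probability $\Exp f_n(S_n)/G$.
\item Draw $S_n$ from the law proportional to $f_n(x)\Pro(S_n\in dx)$.
\item Draw $X_1,\ldots,X_n$ from their law given $S_n$, and continue under $\Pro$.
\end{enumerate}
The estimator is determined by the path up to time $\max\{N,T_b\}$.

\begin{lemma}\label{lem:second}
The estimator $Z_b$ is unbiased, and $\Exp_{\Qro_b}Z_b^2\le(2a\Gamma_b+4)p_b^2$.
\end{lemma}
\begin{proof}
The density is positive, so $Z_b$ is unbiased and $\Exp_{\Qro_b}Z_b^2=\Exp Z_b$. On the part of $E_b$ where $T_b\le N$ and $f_{T_b}(S_{T_b})\ge1$, we have $Z_b\le2G\le2a\Gamma_bp_b$. The rest of $E_b$ has probability at most $2p_b^2$, by \eqref{eq:H} and admissibility, and there $Z_b\le2$.
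\end{proof}

\subsection{Bounds that do not involve the number of regions}
A path with $S_n\in bW^*$ may have visited $bW^0$ earlier, so $\pi_n$ can exceed $p_b$. The next lemma limits this effect in every dimension.

\begin{lemma}\label{lem:kappa}
The inequality $\pi_n\le n^\kappa p_b$ holds for all $n$ and $b$ in the following cases.
\begin{enumerate}[label=(\roman*)]
\item With $\kappa=1$, if $W^0$ is convex or empty. This covers the Siegmund problem and the gap rule, for every law of $X_1$.
\item With $\kappa=L$, for the sum-intersection rule, if the coordinates of $X_1$ are independent, or are jointly normal with nonnegative covariances.
\item With $\kappa=0$, for the sum-intersection rule with any $L$, if the coordinates are independent and normal.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{app:kappa}.\end{proof}

\begin{theorem}\label{thm:bridge}
Fix $a\ge1$, and for each $b$ let $\Qro_b$ be a bridge mixture built from $a$-admissible functions. Under (C1)--(C3), the family $\Qro_b$ is A.E. In each case of Lemma \ref{lem:kappa},
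\begin{equation}\label{eq:main}
\Exp_{\Qro_b}Z_b^2\le 8a\,H^{\kappa+1}\,p_b^2\qquad\text{for all }b>0 .
\end{equation}
\end{theorem}
\begin{proof}
Since $\Exp e^{\beta^j\cdot S_n}=1$, we have $\pi_n\le Je^{-br_*}$. By Theorem \ref{thm:known}, $H=O(b)$. Thus \eqref{eq:H} gives $\Gamma_b\le HJe^{-br_*}/p_b+1=e^{o(b)}$. In the cases of Lemma \ref{lem:kappa}, it gives $\Gamma_b\le H^{\kappa+1}+1$. Both claims now follow from Lemma \ref{lem:second}.
\end{proof}

\section{Multidimensional Siegmund Problem}\label{sec:sieg}
For normal increments, the factor $H^2$ in \eqref{eq:main} can be replaced by a constant. This extends the bounded relative error of \citet{Sieg} to all dimensions at once.

\begin{theorem}\label{thm:bre}
For each $\vartheta\ge1$ there is a constant $C$, depending only on $\vartheta$, with the following property. Consider the Siegmund problem with any $d$ and any $\mathcal M$. Let $X_1\sim N(\mu,\Sigma)$ with $\Sigma$ positive definite, and suppose that $\ell$, $u$ and all $-\mu_k$ and $\Sigma_{kk}$ lie in $[1/\vartheta,\vartheta]$. Then every bridge mixture built from $a$-admissible functions satisfies
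\[
\Exp_{\Qro_b}Z_b^2\le C\,a\,p_b^2\qquad\text{whenever}\qquad b^2\ge C\log(2d)\log(2d/p_b).
\]
In particular, the bound holds for all sufficiently large $b$.
\end{theorem}
\begin{proof}See Appendix \ref{app:bre}.\end{proof}

\begin{example}[correlated normals]
Take the model of Theorem \ref{thm:poly} with $\ell=u=1$. For $d=50$, the conditions of \citet[Example 1]{SF} give an A.E.\ mixture of tilts when $\rho\le0.54$. By Theorem \ref{thm:poly}, its relative second moment is at least $b^{24-o(1)}$ for each $\rho>0$. Theorem \ref{thm:bre} applies with $\vartheta=2$ to every $d$ and every $\rho\in[0,1)$. With $f_n=\one_{bW^*}$, it bounds the relative second moment for large $b$ by an absolute constant.
\end{example}

\begin{example}[independent coordinates]
Here $f_n=\one_{bW^*}$ is easy to use. The number $\pi_n$ is the sum of the coefficients of $w^i$, $i\in\mathcal M$, in
\[
\prod_{k\in[d]}\big\{\Pro(S_{n,k}<-b\ell)+w\,\Pro(S_{n,k}>bu)\big\}.
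\]
Expanding the product takes $O(d^2)$ operations, and the partial products allow the set $A$ to be drawn one coordinate at a time. The rest of Steps 2 and 3 is one-dimensional. For $\mathcal M=\{d/2\}$ and i.i.d.\ coordinates, an A.E.\ mixture of tilts would need $\binom d{d/2}$ components.
\end{example}

\section{Computational Cost}\label{sec:cost}

\subsection{Polynomial-time implementation}
We measure the size of a problem by a known number $K\ge\max\{2,d,b,\ell,u\}$, omitting $\ell$ and $u$ where they do not occur. We consider two models.
\begin{itemize}
\item[(I)] The coordinates of $X_1$ are independent. The number $c$ in \eqref{eq:c} and all the probabilities $\Pro(X_{1,k}\ge1/K)$ and $\Pro(X_{1,k}\le-1/K)$ are at least $1/K$. We set $q=0$.
\item[(N)] $X_1\sim N(\mu,\Sigma)$. All $|\mu_k|$ and all eigenvalues of $\Sigma$ lie in $[1/K,K]$. For each $k$, the block $(\Sigma_{il})_{i>k,\,l\le k}$ has rank at most $q$.
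\end{itemize}
In model (N), an equicorrelated matrix has $q\le1$. The rank condition also holds if $\Sigma$ is diagonal plus rank $q$, or if $\Sigma$ or $\Sigma^{-1}$ vanishes beyond its $q$th off-diagonal.

Cost is the number of operations on real numbers, including elementary functions and uniform and normal draws. In model (I) we assume that the one-dimensional problems can be solved. That is, the distribution and quantile functions of $S_{n,k}$ can be evaluated, and $X_{1,k},\ldots,X_{n,k}$ can be drawn given $S_{n,k}$, at cost $(nK)^{O(1)}$. Such routines are standard for affine images of normal, gamma, binomial and Poisson variables.

\begin{theorem}\label{thm:alg}
Assume model (I) or (N). Consider the Siegmund problem or the gap rule, with $\kappa=1$, or the sum-intersection rule in case (ii) or (iii) of Lemma \ref{lem:kappa}, with the value of $\kappa$ given there. In case (iii), assume model (N).

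There are $e^3$-admissible functions for which the set-up cost and the expected cost of one realization of $Z_b$ are $K^{O(1+q+\kappa)}$. Consequently, for $\varepsilon\in(0,1)$, one can estimate $p_b$ to relative accuracy $\varepsilon$ with probability at least $3/4$ at expected cost
\[
\varepsilon^{-2}K^{O(1+q+\kappa)}.
\]
The implied constants are absolute.
\end{theorem}
\begin{proof}See Appendix \ref{app:alg}.\end{proof}

The algorithm requires no guess about the most likely regions and computes no optimal tilt.

\subsection{Negative results}
The dependence on $q$ cannot be avoided by any method. We now use ordinary randomized Turing machines with rational input. An \emph{approximation algorithm} is one that returns $\log p_b$ with additive error at most $1$, with probability at least $3/4$.

The randomized exponential time hypothesis asserts that, for some $s>0$, no bounded-error algorithm decides 3-SAT with $v$ variables in time $O(2^{sv})$. By the sparsification lemma \citep{IPZ}, one may equivalently let $v$ be the number of clauses.

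\begin{theorem}\label{thm:hard}
Consider the standard Siegmund problem with $\ell=u=1$ in model (N).
\begin{enumerate}[label=(\roman*)]
\item Unless $\mathrm{NP}=\mathrm{RP}$, no approximation algorithm for unrestricted $q$ runs in time polynomial in $K$ and the input length.
\item Under the randomized exponential time hypothesis there is $c_0>0$ such that, for each $q\ge3$, no approximation algorithm runs in time $K^{c_0q}$ times a polynomial in the input length.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:hard}.\end{proof}

\section{Conclusions}\label{sec:conc}
Theorem \ref{thm:iff} settles which finite mixtures of tilts are asymptotically efficient. Mixing over time removes the need for a covering condition and gives error bounds that remain meaningful in high dimension. The remaining task is to sample the walk at a single time. For normal increments, the rank $q$ governs the cost of that task.

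Three questions remain. We proved bounded relative error only for the Siegmund problem with normal increments. For the sum-intersection rule, we need a restriction on the dependence, and the exponent grows with $L$ unless the coordinates are independent and normal. Finally, the polynomials in Theorem \ref{thm:alg} have high degree, and we have neither optimized them nor studied finite precision.

\appendix

\section{Proofs regarding mixtures of exponential tilts}

\subsection{Proof of Theorem \ref{thm:iff}}\label{app:iff}
\textbf{Part (i).} Consider three proper convex functions of $(t,x)\in\bR\times\bR^d$:
\begin{itemize}
\item $g_1=t\Lambda^*(x/t)$ for $t>0$, and $g_1=\infty$ otherwise;
\item $g_2=\max_{\theta\in\Theta}\{\theta\cdot x-t\Lambda(\theta)\}$;
\item $g_3=0$ on $\bR\times W^j$, and $g_3=\infty$ elsewhere.
\end{itemize}
By (C2), the open set $\dom g_3$ meets $\dom g_1$, and hence meets its relative interior. By \citet[Theorem 16.4]{Roc}, when the relative interiors of the domains have a common point, the conjugate of a sum is the infimal convolution of the conjugates. Therefore
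\[
-\inf(g_1+g_2+g_3)=\inf\{g_1^*(z_1)+g_2^*(z_2)+g_3^*(z_3):\ z_1+z_2+z_3=0\}.
\]
Here $g_1^*(s,\alpha)=0$ if $s+\Lambda(\alpha)\le0$, and $g_2^*=0$ at the points $(-\bar\Lambda_\lambda,\bar\theta_\lambda)$. Also $g_3^*(0,\xi)=\sup_{x\in W^j}\xi\cdot x$. At all other points the three conjugates are infinite. The right-hand side is therefore $-V_j(\Theta)$, which proves the first claim.

If $\Lambda(\alpha)+\bar\Lambda_\lambda\le0$, then for all $t>0$ and $x\in\bR^d$,
\begin{equation}\label{eq:weak}
(\alpha+\bar\theta_\lambda)\cdot x\le t\Lambda^*(x/t)+t\Lambda(\alpha)+\bar\theta_\lambda\cdot x\le F_\Theta(t,x).
\end{equation}
The max--min inequality and \eqref{eq:weak} give
$V_j(\{\gamma\})\le v_j(\gamma)\le\inf_{t>0,\,x\in W^j} F_{\{\gamma\}}(t,x)$, so these numbers are equal. The same argument gives $V_j(\{0\})=r_j$.

\medskip\noindent
\textbf{Part (ii), upper bound.} Let $(\lambda,\alpha)$ be feasible in \eqref{eq:V}. We have $\sum_\theta\mathbb L_\theta\ge\prod_\theta\mathbb L_\theta^{\lambda_\theta}$. Changing measure to $\Pro_\alpha$ gives
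\[
M_b^j(\Theta)\le|\Theta|\,\Exp_\alpha\Big[e^{-(\alpha+\bar\theta_\lambda)\cdot S_{T_b}+T_b(\Lambda(\alpha)+\bar\Lambda_\lambda)};E^j_b\Big]
\le|\Theta|\exp\Big(-b\inf_{x\in W^j}(\alpha+\bar\theta_\lambda)\cdot x\Big).
\]
Now optimize over $(\lambda,\alpha)$.

\medskip\noindent
\textbf{Part (ii), lower bound.} The infimum in (i) does not change if $y=x/t$ is restricted to the relative interior of $\dom\Lambda^*$. Indeed, move $y$ slightly toward a fixed relative interior point. Then $ty$ stays in the open set $W^j$, and by convexity $F_\Theta$ increases by an arbitrarily small amount, if at all.

Fix such $t$ and $x=ty\in W^j$. At $y$ the function $\Lambda^*$ has a subgradient $\alpha$. Since $\dom\Lambda$ is open, we have $\Exp_\alpha X_1=\nabla\Lambda(\alpha)=y$ and $\Lambda^*(y)=\alpha\cdot y-\Lambda(\alpha)$. Take $\delta$ from (C3), and $r>0$ with $B(x,r)\subset W^j$. Put $t_0=\delta/(2\|y\|)$, so that $t_0\le t/2$. For $0<\epsilon<\min\{\delta/2,rt_0/t\}$, let
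\[
\mathcal A_b=\{\|S_n-ny\|\le\epsilon b\ \text{ for all }n\le\lceil tb\rceil\}.
\]
The strong law gives $\Pro_\alpha(\mathcal A_b)\to1$. On $\mathcal A_b$, for large $b$, the following hold.
\begin{itemize}
\item For $n\le t_0b$ we have $\|S_n\|<\delta b$, so the walk is in no region.
\item For $t_0b<n\le\lceil tb\rceil$ we have $\|tS_n/n-x\|<r$. Thus $S_n\in\cone(W^j)$, and by (C3) the walk is in no region other than $bW^j$.
\item $S_{\lceil tb\rceil}\in bW^j$.
\end{itemize}
Hence $E^j_b$ occurs on $\mathcal A_b$, with $t_0b<T_b\le\lceil tb\rceil$. On $E_b$ we have $Z_b(\Theta)\ge1/\max_\theta\mathbb L_\theta(T_b)$. With $C=\|\alpha\|+\max_\theta\|\theta\|$, it follows that
\[
M^j_b(\Theta)=\Exp_\alpha\big[Z_b(\Theta)\mathbb L_\alpha(T_b)^{-1};E^j_b\big]\ge\Exp_\alpha\big[e^{-T_bF_\Theta(1,y)-C\epsilon b};\mathcal A_b\big].
\]
Suppose that $V_j(\Theta)\ge0$. Then $F_\Theta(1,y)=F_\Theta(t,x)/t\ge0$. Using $T_b\le\lceil tb\rceil$ and letting $\epsilon\downarrow0$, we get $\liminf b^{-1}\log M^j_b(\Theta)\ge-F_\Theta(t,x)$. Optimizing over $(t,x)$ gives the limit.

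If $V_j(\Theta)<0$, choose $(t,x)$ with $F_\Theta(1,y)<0$. Using $T_b>t_0b$, we find that the lower limit is at least $t_0|F_\Theta(1,y)|>0$.

\medskip\noindent
\textbf{Part (iii).} By Jensen's inequality and Theorem \ref{thm:known}, $\Pro_\Theta$ is A.E.\ if and only if $\limsup b^{-1}\log M^j_b(\Theta)\le-2r_*$ for all $j$. Since $r_*>0$, part (ii) completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:sep}}\label{app:sep}
Let $n=d-1$ and $X_1=(1,\xi\eta)$, where $\xi$ is standard exponential and $\eta$ is independent of $\xi$ and uniform on $\{\pm1\}^n$. The cumulant generating function $\psi$ of $\xi\eta$ has domain $\{\|\theta\|_1<1\}$, on which $0\le\psi(\theta)\le-\log(1-\|\theta\|_1)$. The first coordinate of a tilt does not affect $\Pro_\theta$, so we omit it. Let $\Theta_0=\{\pm0.99e_k:k\in[n]\}$ and $g_\Theta(y)=\max_{\theta\in\Theta}\{\theta\cdot y-\psi(\theta)\}$. Then
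\begin{equation}\label{eq:sandwich}
0.99\|y\|_\infty-5\le g_{\Theta_0}(y)\le\psi^*(y)\le\|y\|_\infty .
\end{equation}
Take $W^0=\emptyset$. The wrong regions are $\{(t,ty):t>1,\ y\in U\}$, where $U$ ranges over the disjoint open convex sets
\[
U^\circ=\{y:\|y-999e_1\|_\infty<1\},\qquad
U^\sigma=\{y:\sigma_ky_k>0\text{ for all }k,\ \sigma\cdot y>1100n\},\quad\sigma\in\{\pm1\}^n .
\]
We have $\mu=(1,0)$ and $\cone(\dom\Lambda^*)=(0,\infty)\times\bR^n$, so (C1)--(C3) hold. By Theorem \ref{thm:iff}(i), the region built on $U$ has rate $\inf_U\psi^*$. Moreover, it satisfies $V(\Theta)\ge2r_*$ if and only if $\psi^*+g_\Theta\ge2r_*$ on $U$.

By \eqref{eq:sandwich}, the rate of $U^\circ$ lies in $[983,1000]$. On $U^\sigma$ we have $\|y\|_\infty>1100$, so $\psi^*\ge g_{\Theta_0}\ge1084$ there. Thus $r_*$ is the rate of $U^\circ$. The set $\Theta_0$, together with the optimal tilt for $U^\circ$, therefore gives an A.E.\ mixture.

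Now fix $\gamma\in\dom\psi$, and let $B$ index $n/12$ of its coordinates with the largest moduli. Since $\|\gamma\|_1<1$, we have $\sum_{k\notin B}\gamma_k^2\le12/n$. Suppose that $v_\sigma(\gamma)\ge2r_*$. By \eqref{eq:sandwich} and $\psi\ge0$, we have $\|y\|_\infty+\gamma\cdot y\ge1966$ on $U^\sigma$, and hence on its closure. The closure contains the point with $y_k=0$ for $k\in B$ and $y_k=1200\sigma_k$ otherwise. Therefore
\[
\sum_{k\notin B}\gamma_k\sigma_k\ge1/2 .
\]
By Hoeffding's inequality, this holds for at most a fraction $e^{-n/96}$ of all $\sigma$. So \eqref{eq:SF} requires $|\Theta|\ge e^{n/96}$. \qed

\subsection{Proof of Theorem \ref{thm:poly}}\label{app:poly}
Constants in this proof may depend on $d$, $\rho$, $\ell$ and $u$.

\emph{Step 1: no coordinate of $\beta^A$ vanishes.} Since $\beta^A\cdot x$ is bounded below on $W^A$, we have $\sigma^A_k\beta^A_k\ge0$. Since $x^A$ minimizes this linear function over $\overline{W^A}$, the coordinate $x^A_k$ equals its threshold $u$ or $-\ell$ whenever $\beta_k^A\neq0$.

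By uniqueness and symmetry, $\beta^A$ equals a constant $s\ge0$ on $A$ and a constant $-s'\le0$ off $A$. We have $s>0$, because $\Lambda(\theta)>0$ for every nonzero $\theta\le0$. Suppose that $A\ne[d]$ and $s'=0$. Then $\Lambda(\beta^A)=0$ gives $(\Sigma\beta^A)_k=1$ on $A$, where $\Sigma$ is the covariance matrix. Hence $\partial_k\Lambda(\beta^A)=1/2$ on $A$, and $t_A=2u$. For $k\notin A$ we obtain $x^A_k=2u(-1/2+\rho|A|s)>-\ell$, a contradiction. In particular, $x^A$ is the corner of $W^A$.

\emph{Step 2: a lower bound on $p_b$.} Choose $A$ with $r_A=r_*$, and let $n=\lceil t_Ab\rceil$. Under $\Pro_{\beta^A}$, the vector $S_n$ is normal with mean $bx^A+O(1)$ and covariance $n\Sigma$. The open unit cube in $bW^A$ with vertex $bx^A$ thus has $\Pro_{\beta^A}$-probability of order $b^{-d/2}$. Changing measure and applying Lemma \ref{lem:kappa}(i), we get $p_b\ge c_1b^{-d/2-1}e^{-br_*}$ for large $b$.

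\emph{Step 3: conclusion.} Let $E'$ be the event that the walk exits through some $bW^A$, $A\neq\emptyset$, with $T_b\ge b/C$ and $\|S_{T_b}-bx^A\|_\infty\le C\log b$. A normal tail bound and a change of measure to each $\Pro_{\beta^A}$ give, for $C\ge1$,
\[
\Pro(E_b\setminus E')\le bd\,e^{-Cbu^2/2}+\sum_{A\ne\emptyset}e^{-br_A}\,b^{-C\min_k|\beta^A_k|}.
\]
For a large fixed $C$, Steps 1 and 2 yield $\Pro(E')\ge p_b/2$ for all large $b$. Under every $\Pro_\theta$, the density of $S_n$ is at most $(2\pi n)^{-d/2}(\det\Sigma)^{-1/2}$. Summing over $n\ge b/C$ gives
\[
\sup_\theta\Pro_\theta(E')=O\big(b^{1-d/2}(\log b)^d\big).
\]
We finish as in \citet[Theorem 2]{CL}. If $\Qro$ is the mixture and $Z$ is its estimator, the Cauchy--Schwarz inequality gives $\Pro(E')^2=(\Exp_\Qro[Z;E'])^2\le\Qro(E')\,\Exp_\Qro Z^2$. \qed

\section{Proofs regarding mixtures of bridges}

\subsection{Proof of Lemma \ref{lem:kappa}}\label{app:kappa}
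\textbf{Part (i).} If $W^0=\emptyset$, then $\pi_n\le p_b$. Otherwise $\cone(W^0)$ is an open convex cone, and by (C3) it is disjoint from $bW^*$. Fix increments $x_1,\ldots,x_n$ with partial sums $s_0=0,s_1,\ldots,s_n$, and suppose that $s_n\in bW^*$. By separation there is a vector $\nu$ with
\[
\nu\cdot s_n\ge0>\nu\cdot z\qquad\text{for all }z\in\cone(W^0).
\]
Let $i\in\{0,\ldots,n-1\}$ minimize $\nu\cdot s_i$. The partial sums of $x_{i+1},\ldots,x_n,x_1,\ldots,x_i$ have the form $s_l-s_i$ or $s_n+s_l-s_i$ with $0\le l<n$. All of them have nonnegative inner product with $\nu$. The shifted path therefore avoids $bW^0$ and ends in $bW^*$.

Thus, on $\{S_n\in bW^*\}$, at least one of the $n$ cyclic shifts of $(X_1,\ldots,X_n)$ makes a wrong exit by time $n$. Each shift has the same law as $(X_1,\ldots,X_n)$, so $\pi_n\le np_b$.

\medskip\noindent
\textbf{Part (ii).} Condition on $S_n=x\in bW^*$, and let $B$ index the first $L$ positive coordinates of $x$. Let $\mathcal A_k=\{S_{i,k}\ge0\text{ for all }i\le n\}$. The increments are conditionally exchangeable. The shift argument with $\nu=e_k$ thus shows that $\mathcal A_k$ has conditional probability at least $1/n$ for each $k\in B$.

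For independent coordinates, these events are conditionally independent. In the normal case the path is conditionally normal, with
\[
\operatorname{Cov}(S_{i,k},S_{i',k'}\mid S_n)=(\min\{i,i'\}-ii'/n)\operatorname{Cov}(X_{1,k},X_{1,k'})\ge0 .
\]
The inequality of \citet{Sle} states that normal orthant probabilities increase with the covariances when the means and variances are fixed. We compare with the path whose coordinates are independent. In both cases, $\bigcap_{k\in B}\mathcal A_k$ has conditional probability at least $n^{-L}$. On this event the walk avoids $bW^0$ up to time $n$, so $E_b$ occurs.

\medskip\noindent
\textbf{Part (iii).} Fix $i\le n$. Let $\mathcal G_i$ be generated by the coordinate paths $(S_{1,k},\ldots,S_{i,k})$, $k\in[d]$, each observed only up to one overall sign. The stopping rule depends only on moduli, so $\{T_b=i\}\in\mathcal G_i$. The coordinate processes remain independent given $\mathcal G_i$.

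Fix $k$, and put $z=2|\mu_k|/\operatorname{Var}(X_{1,k})$, $s=|S_{i,k}|$ and $w=\Pro(S_{i,k}>0\mid\mathcal G_i)$. Comparing the densities of a path and its negative gives $w=(1-w)e^{-zs}$. The same comparison for $\xi=S_{n,k}-S_{i,k}$ gives $\Pro(\xi>s)\le e^{-zs}\Pro(\xi<-s)$, with $s$ treated as fixed. Hence
\[
\Pro(S_{n,k}>0\mid\mathcal G_i)=w\,\Pro(\xi>-s)+(1-w)\Pro(\xi>s)\le w .
\]
Let $N_i^+$ be the number of positive coordinates of $S_i$. Given $\mathcal G_i$, the variable $N^+_n$ is then stochastically smaller than $N^+_i$. Since $S_n\in bW^*$ implies $T_b\le n$ and $N^+_n\ge L$,
\[
\pi_n\le\sum_{i\le n}\Pro(T_b=i,\ N^+_n\ge L)\le\sum_{i\le n}\Pro(T_b=i,\ N^+_i\ge L)\le p_b .
\]
This proves the lemma. \qed

\subsection{Proof of Theorem \ref{thm:bre}}\label{app:bre}
By Lemma \ref{lem:second}, it suffices to bound $\Gamma_b$ in terms of $\vartheta$. In \eqref{eq:c} we have $c\ge1/(2\vartheta^3)$. So $H$ is at most a constant, depending on $\vartheta$, times $\log(2d/p_b)$. If $C$ is large enough, the hypothesis on $b$ therefore gives
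\begin{equation}\label{eq:blarge}
b\ge\vartheta^3\log d,\qquad d\exp\big(-2b^2/(\vartheta^3H)\big)\le1/2 .
\end{equation}
Let $\pi'_n$ be the probability that $S_n\in bW^*$ and that every positive coordinate of $S_n$ exceeds $bu+\vartheta$.

\medskip\noindent
\emph{Step 1: we show that $\pi_n'\le e^{-1/(6\vartheta^3)}\pi_{n+1}$.}
The vector $S_n$ has the law of $n\mu+\sqrt n\,Y$, where $Y\sim N(0,\Sigma)$. Thus $\pi_n=\Pro(Y\in U_n)$, where $U_n$ is the union over $A\in\mathcal S$ of the sets
\[
\Big\{y:\ y_k>\frac{bu}{\sqrt n}+|\mu_k|\sqrt n\ \ (k\in A),\qquad y_k<-\frac{b\ell}{\sqrt n}+|\mu_k|\sqrt n\ \ (k\notin A)\Big\}.
\]
Likewise $\pi'_n=\Pro(Y\in U_n')$, where $bu$ is replaced by $bu+\vartheta$. We have
\[
\frac1{3\sqrt n}\le\sqrt{n+1}-\sqrt n\le\frac1{2\sqrt n}.
\]
In passing from $U_n'$ to $U_{n+1}$, the thresholds for $k\in A$ thus fall by at least $\vartheta/(2\sqrt n)$. The thresholds for $k\notin A$ rise by at least $1/(3\vartheta\sqrt n)$. Since $|w_k|\le\sqrt\vartheta\,\|\Sigma^{-1/2}w\|$ for every vector $w$,
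\[
U'_n+\{w:\|\Sigma^{-1/2}w\|\le r\}\subset U_{n+1},\qquad r=\frac1{3\vartheta^{3/2}\sqrt n}.
\]
The Gaussian isoperimetric inequality \citep{Bor} states that, if a set has standard normal measure $\bar\Phi(s)$, then its $r$-neighborhood has measure at least $\bar\Phi(s-r)$. Writing $\pi_{n+1}=\bar\Phi(z)$, we obtain
\begin{equation}\label{eq:iso}
\pi'_n\le\bar\Phi(z+r)\le e^{-zr}\,\bar\Phi(z).
\end{equation}
The second inequality holds for all $z$ and all $r\ge0$, by a shift of the variable of integration.

It remains to bound $z$ from below. Some coordinate must exceed $bu$, so
\[
\pi_{n+1}\le d\,\bar\Phi(s),\qquad s=\frac{b+n+1}{\vartheta^{3/2}\sqrt{n+1}} .
\]
By \eqref{eq:blarge}, $s^2/4\ge b/\vartheta^3\ge\log d$. Hence $d\,\bar\Phi(s)\le de^{-s^2/4}\bar\Phi(s/2)\le\bar\Phi(s/2)$. Thus $z\ge s/2\ge\sqrt n/(2\vartheta^{3/2})$, and \eqref{eq:iso} proves the claim. Summing over $n$ gives
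\begin{equation}\label{eq:layer}
\sum_{n\ge1}(\pi_n-\pi_n')\ge c_1\sum_{n\ge1}\pi_n,\qquad c_1=1-e^{-1/(6\vartheta^3)} .
\end{equation}

\medskip\noindent
\emph{Step 2: a last-visit decomposition.}
For $A\in\mathcal S$, let $D_{A,n}$ be the event that $bW^A$ is the first region visited and that $n$ is the last time the walk is in $bW^A$. These events are disjoint subsets of $E_b$.

Let $n\le H$, and condition on $S_n=x\in bW^A$, where $x_k\le bu+\vartheta$ for some $k\in A$. Suppose that the walk visits another region before time $n$. Then some coordinate $l$ has modulus greater than $b/\vartheta$ and sign opposite to that of $x_l$ at an earlier time. Given $S_n=x$, this coordinate is a Brownian bridge from $0$ to $x_l$ with variance parameter $\Sigma_{ll}\le\vartheta$, observed at integer times. By the reflection principle, the event for coordinate $l$ has probability at most $\exp(-2b^2/(\vartheta^3n))$. By \eqref{eq:blarge}, no other region is visited before time $n$ with conditional probability at least $1/2$.

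The future increments are independent of this event. With probability at least $\bar\Phi(2\vartheta^{3/2})$ we have $X_{n+1,k}\le-2\vartheta$. After that, coordinate $k$ ever rises by $\vartheta$ with probability at most $e^{-2|\mu_k|\vartheta/\Sigma_{kk}}\le e^{-2/\vartheta}$, by the maximal inequality for the exponential martingale. So the walk never returns to $bW^A$ with probability at least
$c_2=\bar\Phi(2\vartheta^{3/2})(1-e^{-2/\vartheta})$. Integrating over $x$, we obtain
\[
p_b\ge\sum_{n\le H}\sum_{A\in\mathcal S}\Pro(D_{A,n})\ge\frac{c_2}2\sum_{n\le H}(\pi_n-\pi'_n).
\]
Together with \eqref{eq:H} and \eqref{eq:layer}, this gives $\Gamma_b\le(2/c_2+1)/c_1$. The last assertion of the theorem holds because $\log(1/p_b)=O(b)$. \qed

\section{Proofs regarding computational cost}

\subsection{Proof of Theorem \ref{thm:alg}}\label{app:alg}
\emph{Step 1: the horizon.} In both models $c\ge c':=1/(2K^3)$. Fix $A\in\mathcal S$. An increment satisfies $\sigma^A_kX_{1,k}\ge1/K$ for all $k$ with probability at least $\exp(-K^{O(1)})$. In model (N), this follows by bounding the density on a unit cube. If the first $\lceil K^3\rceil+1$ increments have this property, then the walk stays in an open orthant that misses $bW^0$, and it ends in $bW^A$. Hence there is a known $\epsilon=\exp(-K^{O(1)})$ with $\epsilon\le p_b/2$. Put
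\[
N=2\lceil\log(2d/(c'\epsilon))/c'\rceil,\qquad\eta=\epsilon^2/(2dN).
\]
Then $2H\le N=K^{O(1)}$ and $\sum_{n>N}\pi_n\le\epsilon^2$.

\medskip\noindent
\emph{Step 2: rounding.} Fix $n\le N$. In Steps 3 and 4 we choose grids $\mathcal D_k\subset\bR$ of size $K^{O(1)}$ such that the box $\mathcal B=\prod_k[\min\mathcal D_k,\max\mathcal D_k]$ satisfies $\Pro(S_n\notin\mathcal B)\le2d\eta$. For $x\in\mathcal B$, let $[x]^A$ be obtained by rounding $x_k$ up to $\mathcal D_k$ if $k\in A$, and down otherwise. Define
\[
\chi(x)=\#\{A\in\mathcal S:\ [x]^A\in bW^A\}\quad\text{on }\mathcal B,\qquad\chi=0\quad\text{off }\mathcal B .
\]
In all three applications, $W^A$ is \emph{monotone}: it is preserved by increasing coordinates in $A$ and decreasing the others. Hence $\chi\ge1$ on $bW^*\cap\mathcal B$.

The \emph{cells} of coordinate $k$ are the points of $\mathcal D_k$ and the open intervals between consecutive points. A \emph{word} has $d$ letters, and its $k$th letter specifies a cell of coordinate $k$ and whether $k\in A$. A word determines $A$ and $[x]^A$. It is \emph{accepted} if $A\in\mathcal S$ and $[x]^A\in bW^A$.

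Acceptance can be decided by reading the letters in order. We check the constraints on single coordinates as they arrive, and we store the running size of $A$. For the Siegmund problem nothing else is needed. In the other cases we also store the following.
\begin{itemize}
\item Gap rule: whether $A$ has differed from $[m]$, the least rounded value in $A$, and the greatest rounded value outside $A$.
\item Sum-intersection rule in model (I): the $L$ smallest rounded moduli. This gives $K^{O(L)}$ states.
\item Sum-intersection rule in model (N), where the grids lie in $h\mathbb Z$: we treat separately each possible value $y$ of the $L$th smallest of the rounded moduli $w_k$. We store $\#\{k:w_k<y\}$ and $\#\{k:w_k\le y\}$, which verify $y$, and the sum $\sum_k(y-w_k)^+\in h\mathbb Z$. The $L$ smallest moduli add up to $Ly-\sum_k(y-w_k)^+$.
\end{itemize}
In every case there are $K^{O(1+\kappa)}$ states.

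Suppose that the weight of a word is a product of factors, each depending only on the current state and letter. A backward recursion over $k$ then computes the total weight of the accepted words. Its tables allow an accepted word to be drawn, letter by letter, with probability proportional to its weight. The same recursion with the cells fixed and unit weights evaluates $\chi(x)$. The cost of each task is polynomial in $d$ and in the numbers of states and letters.

\medskip\noindent
\emph{Step 3: model (I).} Let $Y=S_{n,k}$ and $s_i=(1+1/d)^{-i}$. Let $I=\lceil2d\log(1/\eta)\rceil$, so that $s_I\le\eta$. For $i\in[I]$, let $g_i=\sup\{y:\Pro(Y\ge y)\ge s_i\}$. Then
\[
\Pro(Y>g_i)\le s_i\le\Pro(Y\ge g_i).
\]
Let $\mathcal D_k$ consist of these upper quantiles and the analogous lower quantiles. Its largest point is $g_I$, since $s_1+s_I<1$. Each tail outside the grid has probability at most $\eta$.

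Write $Y^\uparrow$ for $Y$ rounded up. We claim that, for every increasing set $U\subset\bR$,
\[
\Pro(Y\le g_I,\ Y^\uparrow\in U)\le(1+1/d)\,\Pro(Y\in U).
\]
If $g_I\notin U$, the left side is zero. Otherwise let $i$ be least with $g_i\in U$. If $i>1$, then $Y^\uparrow\in U$ forces $Y>g_{i-1}$. In all cases the left side is at most $s_{i-1}=(1+1/d)s_i$, and $s_i\le\Pro(Y\in U)$. This proves the claim. The mirror statement holds for rounding down.

By independence and monotonicity, we may undo the rounding one coordinate at a time. This gives
\[
\Pro(S_n\in\mathcal B,\ [S_n]^A\in bW^A)\le(1+1/d)^d\,\Pro(S_n\in bW^A).
\]
The regions are disjoint, so $\Exp\chi(S_n)\le e\pi_n$. We take $f_n=\chi$, and weight each word by the product of the probabilities of its cells. The total accepted weight is $\Exp f_n(S_n)$. To sample from the law proportional to $f_n(x)\Pro(S_n\in dx)$, draw an accepted word, and then draw each $S_{n,k}$ conditionally on its cell.

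\medskip\noindent
\emph{Step 4: model (N).} Let $\varphi$ be the density of $S_n$. Choose an integer $R=K^{O(1)}$ with $\Pro(|S_{n,k}|>R)\le2\eta$ for all $k$. Let $\mathcal D_k=h\mathbb Z\cap[-R,R]$, where $1/h$ is a sufficiently large fixed power of $\lceil K\rceil$. Grid points have probability zero, so we use only the open cells. On $[-R-1,R+1]^d$, the function $\log\varphi$ has Lipschitz constant $K^{O(1)}$, independently of $h$.

If $[x]^A\in bW^A$, then $x+h\sigma^A\in bW^A$ by monotonicity. Also $\varphi(x)\le e\varphi(x+h\sigma^A)$ on $\mathcal B$. Integrating and summing over $A$ again gives $\Exp\chi(S_n)\le e\pi_n$.

We next approximate $\varphi$ by a weight of product form. Let $\Xi=\Sigma^{-1}$, and split the indices into $\{1,\ldots,k\}$ and the rest. From $\Xi\Sigma=\mathrm{Id}$ we get the block identity $\Xi_{(21)}=-\Xi_{(22)}\Sigma_{(21)}\Sigma_{(11)}^{-1}$. So the column space $\mathcal E_k$ of $\Xi_{(21)}=(\Xi_{li})_{l>k,\,i\le k}$ has dimension at most $q$. For a product of cells with lower corner $x$, put $z=x-n\mu$ and
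\[
s^k=\Big(\sum_{i\le k}\Xi_{li}z_i\Big)_{l>k}\in\mathcal E_k,\qquad s^0=0 .
\]
Let $\Pi$ delete the first entry of a vector. Then
\begin{equation}\label{eq:rec}
z^\top\Xi z=\sum_k\big(\Xi_{kk}z_k^2+2z_ks^{k-1}_k\big),\qquad s^k=\Pi s^{k-1}+z_k(\Xi_{lk})_{l>k}.
\end{equation}
The map $\Pi$ is a contraction and sends $\mathcal E_{k-1}$ into $\mathcal E_k$. Define $\hat s^k$ by the same recursion, but after each step round its coordinates in a fixed orthonormal basis of $\mathcal E_k$ to $h\mathbb Z$. Then $\|\hat s^k-s^k\|\le d^{3/2}h$. Since $\|s^k\|\le K^{O(1)}$, the vector $\hat s^k$ takes $K^{O(q)}$ values. We add it to the state.

On each product of cells, define $\hat\varphi$ by the formula for $\varphi(x)$, with $\hat s^{k-1}$ in place of $s^{k-1}$ in the sum in \eqref{eq:rec}. This weight has the required product form. Moreover $|\log(\hat\varphi/\varphi)|\le hK^{O(1)}\le1$ almost everywhere on $\mathcal B$.

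Set $f_n=e\chi\hat\varphi/\varphi$. Then $\chi\le f_n\le e^2\chi$ almost everywhere, so $\Exp f_n(S_n)\le e^3\pi_n$. The number $\Exp f_n(S_n)=e\int\chi\hat\varphi$ is $eh^d$ times the total accepted weight. To sample from the density proportional to $f_n\varphi$, draw an accepted word, and then draw a uniform point in its product of cells. The path given $S_n$ is an explicit normal vector.

\medskip\noindent
\emph{Step 5: admissibility and running time.} In both models,
\[
\sum_{n\le N}\Pro(S_n\in bW^*,\ f_n(S_n)<1)\le2dN\eta=\epsilon^2,\qquad G\ge p_b-2\epsilon^2\ge\epsilon .
\]
So the $f_n$ are $e^3$-admissible. Since $f_n\le e^22^d$, we also have $d\Qro_b/d\Pro\le\exp(K^{O(1)})$.

The walk is in $bW^0$ when every coordinate has the sign of its mean and modulus greater than $K^2$. The minimizers $s$ in \eqref{eq:c} satisfy $|s|\le K^2$. In model (N) this is explicit, and in model (I) it follows from $1\ge\Exp e^{sX_{1,k}}\ge e^{|s|/K}/K$. Chernoff's bound now gives $\Pro(T_b>n)\le d\exp(K^4-cn)$. Therefore $\Qro_b(T_b>n)\le\exp(K^{O(1)}-cn)$, and $\Exp_{\Qro_b}T_b=K^{O(1)}$.

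This proves the bounds on the set-up cost and the cost per realization. The final claim follows from \eqref{eq:main} and Chebyshev's inequality, by averaging $\lceil32e^3N^{\kappa+1}\varepsilon^{-2}\rceil$ independent realizations. \qed

\subsection{Proof of Theorem \ref{thm:hard}}\label{app:hard}
\emph{Step 1: from formulas to sign equations.} Take a 3-CNF formula with $w$ clauses. Introduce a sign $\sigma_0$, one sign for each variable, and two slack signs for each clause. To a clause with literals $l_1,l_2,l_3$, each plus or minus a variable sign, and slack signs $s_1,s_2$, attach the equation
\[
l_1+l_2+l_3+s_1+s_2-\sigma_0=0 .
\]
The system is invariant under a global change of sign, so we may take $\sigma_0=1$. The equation can then be satisfied exactly when some $l_i$ equals $1$.

Each left side is an integer in $[-6,6]$. A group of equations is therefore equivalent to their sum with weights $1,7,7^2,\ldots$. Use $q-2$ groups, each of size at most $g=\lceil w/(q-2)\rceil$. We obtain an integer matrix $B$ with at most $q-2$ rows, $n\le5w+1$ columns and entries of modulus at most $7^g$. The formula is satisfiable if and only if $B\sigma=0$ for some $\sigma\in\{\pm1\}^n$. We may assume that $n$ is large.

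\medskip\noindent
\emph{Step 2: the random walk.} Let $\|B\|_F$ be the Frobenius norm, and put
\[
\omega=1+\|B\|_F^2,\quad R=40n(n+1)\omega,\quad\epsilon=9/R^2,\quad\delta=1/(2\omega),\quad M=\mathrm{Id}+B^\top B,\quad b=R^5 .
\]
Let $d=n+2$, and define the invertible linear map
\[
\Psi(s,v,y)=(s+v,\ s-v,\ Rs+y_1,\ \ldots,\ Rs+y_n).
\]
Let $X_1$ be the image under $\Psi$ of independent variables with laws $N(-1,1)$, $N(0,4/9)$ and $N(0,(\epsilon M)^{-1})$. All its means are negative. The matrix $M^{-1}-\mathrm{Id}$ has rank at most $q-2$, so the covariance of $X_1$ is diagonal plus a matrix of rank at most $q$. Thus model (N) holds with $K=R^{O(1)}=(w7^g)^{O(1)}$. The data are rational and can be computed in time polynomial in $w$.

Write $\|(s,v,y)\|_*^2=s^2+\frac94v^2+\epsilon\,y^\top My$. For $x=\Psi(s,v,y)$,
\begin{equation}\label{eq:rate}
\inf_{t>0}t\Lambda^*(x/t)=\inf_{t>0}\frac{\|(s+t,v,y)\|_*^2}{2t}=\|(s,v,y)\|_*+s .
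\end{equation}
Let $\rho_0=(9/4+\epsilon n)^{1/2}$ and $\rho_1=(9/4+\epsilon(n+\delta))^{1/2}$. Then $\rho_1\le7/4$, and
\begin{equation}\label{eq:gap}
b(\rho_1-\rho_0)\ge b\epsilon\delta/4\ge nR^2 .
\end{equation}

\medskip\noindent
\emph{Step 3: unsatisfiable formulas.} Suppose that \eqref{eq:rate} is less than $\rho_1$ at some $x\in W^*$. We show that the formula is satisfiable.

If $x_1,x_2>1$, then $s>1$ and \eqref{eq:rate} exceeds $2$. If $x_1,x_2<-1$, then $s<-1$ and some other coordinate of $x$ is positive. In that case some $y_k$ exceeds $R|s|$, and \eqref{eq:rate} is at least $(\sqrt{10}-1)|s|>2$. Hence $x_1$ and $x_2$ have opposite signs, so $|v|>1+|s|$. It follows that
\[
s^2+\tfrac94(1+|s|)^2+\epsilon\,y^\top My<(\rho_1+|s|)^2 .
\]
Since $2\rho_1\le7/2$, this gives $|s|+\epsilon\,y^\top My<\epsilon(n+\delta)$. Thus $y^\top My<n+\delta$ and $R|s|<\zeta:=9(n+1)/R$. As $|x_{k+2}|>1$, we have $|y_k|>1-\zeta$ for all $k$. Let $\sigma$ be the sign vector of $y$. Then
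\[
\|y-\sigma\|^2+\|By\|^2=y^\top My-2\|y\|_1+n<\delta+2n\zeta<1/\omega .
\]
By the Cauchy--Schwarz inequality, $\|B\sigma\|\le\|B\|_F\|y-\sigma\|+\|By\|<1$. Since $B\sigma$ has integer entries, $B\sigma=0$.

For an unsatisfiable formula, Theorem \ref{thm:iff}(i) therefore gives $r_*\ge\rho_1$. Part (ii) of that theorem with $\Theta=\{0\}$ then gives
\begin{equation}\label{eq:no}
\log p_b\le-b\rho_1+d\log2 .
\end{equation}

\medskip\noindent
\emph{Step 4: satisfiable formulas.} Let $B\sigma=0$ and $z=(0,1,\sigma)$, so that $\|z\|_*=\rho_0$. Put $n_0=\lceil b\rho_0\rceil$. Consider the box of points $bz+\xi$ with
\[
|\xi_1|<1/R,\qquad\xi_2\in(1,2),\qquad\sigma_k\xi_{k+2}\in(1,2)\quad(k\in[n]).
\]
It has volume $2/R$, and $\Psi$ maps it into $bW^*$. On this box $\|\xi\|_*\le4$. Also $\|bz+n_0e_1\|_*\le\sqrt2\,n_0$ and $\det(\epsilon M)\ge R^{-2n}$. The density of $\Psi^{-1}S_{n_0}$ on the box is thus at least
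\[
(2\pi n_0)^{-d/2}R^{-n}\exp\Big(-\frac{(\sqrt2\,n_0+4)^2}{2n_0}\Big)\ge(2\pi n_0)^{-d/2}R^{-n}e^{-b\rho_0-15}.
\]
By Lemma \ref{lem:kappa}(i),
\begin{equation}\label{eq:yes}
\log p_b\ge-b\rho_0-O(d\log R).
\end{equation}

\medskip\noindent
\emph{Step 5: conclusion.} By \eqref{eq:gap}, \eqref{eq:no} and \eqref{eq:yes}, comparing an approximation of $\log p_b$ with $-b(\rho_0+\rho_1)/2$ decides satisfiability with probability at least $3/4$.

For (i), take $q=w+2$. Then $g=1$ and $K$ is polynomial in $w$. A polynomial-time approximation algorithm would give $\mathrm{NP}\subset\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$.

For (ii), fix $q\ge3$. Since $qg\le3w+q$, we have $K^{c_0q}\le(7w)^{O(c_0q)}\,2^{O(c_0w)}$, with absolute implied constants. For a sufficiently small $c_0$, independent of $q$, an algorithm with this running time would contradict the hypothesis. \qed

\end{document}
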